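\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\term}[1]{\textsf{#1}}

\title{The crystallographic restriction for monotiles and for tilings with few shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane tiling with finite local complexity and uniform patch frequencies, whose diffraction has $n$-fold symmetry, uses at least $\varphi(n)/2$ tile shapes. The bound is attained when $n$ is an odd prime or a power of $2$ greater than $2$. So among such tilings a monotile, aperiodic or not, allows only the orders $1,2,3,4,6$, and two tiles add exactly $5,8,10,12$. The proof works for arbitrary shapes in every dimension, and also excludes icosahedral symmetry for a monotile.
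\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the long-range symmetry that tilings by a single shape, or by a few shapes, can have.

The Spectre of Smith, Myers, Kaplan and Goodman-Strauss \cite{chiral} appears in twelve orientations in each of its tilings, so one could expect these tilings to be twelve-fold symmetric on average. They are only six-fold symmetric \cite{BGMS}. The orientations split into an even and an odd class, and the odd tiles are rare, with proportion $1/(5+\sqrt{15})$. Chéritat \cite{Che} reproved by hand that odd tiles are isolated. His proof goes through many cases, and he asks for a conceptual one.

The Hat \cite{hat} and the Socolar--Taylor tile \cite{ST} also have symmetries that a periodic crystal could have. With two shapes the situation is different: the Penrose, Ammann--Beenker and square-triangle tilings have ten-, eight- and twelve-fold symmetry \cite{BG}. One decagon encodes the Penrose tilings if its copies may overlap \cite{Gum}.

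\begin{question*}
Can a tiling by one shape have a symmetry that is forbidden to crystals? More generally, how many shapes does $n$-fold symmetry require?
\end{question*}

One might expect a complicated enough tile to imitate any tile set. In space, for instance, the tiling problem is already undecidable for one polycube \cite{DL}. We will see that there is an arithmetic obstruction, which does not depend on how complicated the tile is.

\subsection{Two examples}\label{ss:examples}

The question needs hypotheses. Take an isosceles triangle whose apex angle is $1/n$ of a turn, fill a sector with copies of it, and put $n$ sectors around a point. This gives $n$-fold symmetry with one shape, for every $n\ge3$. But it is just $n$ periodic crystals side by side, and its statistics depend on where one looks.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\begin{scope}[shift={(-7,-0.8)}]
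\draw[thick,fill=blue!10] (0,0)
 \foreach \k in {0,10,1,3,0,2,5,7,4,6,6,8,11} { -- ++({30*\k}:1)} -- cycle;
\end{scope}
\begin{scope}[scale=0.7]
\foreach \s in {0,36,...,324}{
 \begin{scope}[rotate=\s]
 \foreach \m in {1,2,3}{
  \draw (0:\m)--(36:\m);
  \draw (0:{\m-1}) -- ++(36:{4-\m});
  \draw (36:{\m-1}) -- ++(0:{4-\m});}
 \end{scope}}
\end{scope}
\end{tikzpicture}
\caption{Left: the Spectre. Right: ten periodic sectors made of one triangle.}
\end{figure}

The pinwheel tiling \cite{Rad} also uses one triangle, and its diffraction is invariant under all rotations \cite{MPS}. Here the triangle takes infinitely many orientations.

The two standard hypotheses of the theory of aperiodic order, uniform patch frequencies and finite local complexity, exclude respectively the first and the second example. We need no others.

\subsection{Conjugation, an observation}

In a Penrose tiling there are $\phi=(1+\sqrt5)/2$ thick rhombs per thin one, and a thick rhomb is $\phi$ times as large as a thin one. Replace the ratio of areas by its Galois conjugate $-1/\phi$ and leave the frequencies alone. The total area becomes
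\[\phi\cdot(-1/\phi)+1\cdot1=0.\]

This cancellation is forced by the symmetry. If we conjugate the coordinates of all the vertices, we get a map which from far away looks linear. The determinant of this linear map is the mean conjugate area. The map also has to intertwine the rotations by $1/5$ and $2/5$ of a turn, so it vanishes. When all tiles have the same area, the conjugate areas are equal and non-zero, and they cannot cancel.

The argument survives for tiles with no vertices and no algebraic coordinates.

\subsection{Summary of main results}

Definitions are in Sections~\ref{ss:defs} and~\ref{ss:sym}. Euler's function is denoted by $\varphi$. In items 1 to 4, tilings have finite local complexity and uniform patch frequencies. Tiles may be curved, fractal or disconnected, and reflected copies are allowed.

\begin{enumerate}
\item If a plane tiling with $m$ shapes has $n$-fold symmetric diffraction, or $n$-fold symmetric patch frequencies, then
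\[\varphi(n)\le 2m .\]
In any dimension, the number of shapes is at least the degree of the field generated by the coefficients of the characteristic polynomials of the symmetries (Theorem~\ref{thm:main}). The statement on patch frequencies also holds for ergodic random tilings.

\item In particular, tilings by one shape obey the crystallographic restriction. None has five-, eight- or twelve-fold symmetry in the plane, or icosahedral symmetry in space. No local rule recuts a Penrose tiling into congruent pieces, or even into pieces of equal area (Corollary~\ref{cor:mono}).

\item The bound is attained for infinitely many $n$. Two shapes allow exactly the orders $1,2,3,4,5,6,8,10,12$, and seven-fold symmetry needs exactly three shapes (Corollary~\ref{cor:plane}).

\item Inflations obey the same restriction. A tiling by one shape has no exact local inflation by an irrational real factor.

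\item There is a version with no assumption on frequencies. It concerns a class of polygons that includes all those whose angles are rational fractions of a turn. In a repetitive edge-to-edge tiling by one such polygon, no large round patch has a forbidden rotational symmetry (Theorem~\ref{thm:centres}).

\item As an illustration, we recover the proportion $1/(5+\sqrt{15})$ of odd Spectres from the list of the fourteen edges, without using the hierarchy (Proposition~\ref{prop:spectre}).
\end{enumerate}

\subsection{Acknowledgements and earlier work}

It is classical that $n$-fold symmetry forces the module generated by the vertices to have rank at least $\varphi(n)$, see \cite{BG}. This does not bound the number of shapes: the Spectre alone has rank $4$. It is also classical that the volume expansion of a substitution is an eigenvalue of the substitution matrix, whose size is thus at least the degree of this number. That concerns the prototiles of an exactly self-similar tiling, and the Hat and the Spectre escape it because their hierarchies deform the shapes. To my knowledge, no lower bound on the number of shapes had been deduced from symmetry alone.

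Several ideas used here are due to others. Applying additive maps to a dissection goes back to Dehn \cite{Dehn}, and Laczkovich \cite{Lac} used conjugation by field isomorphisms to study dissections of polygons into similar triangles. Proposition~\ref{prop:slope} and Lemma~\ref{lem:jac} are an elementary form of the Ruelle--Sullivan map and of its multiplicativity, due to Kellendonk and Putnam \cite{KP}. For rhombus tilings they express the known fact that tile frequencies are the Grassmann coordinates of the slope, see \cite{BF}. Section~\ref{ss:spectre} uses the deformations of the Spectre studied in \cite{chiral,BGMS}, which amount to the four-dimensional lift that \cite{Che} credits to Nan Ma. It is close in spirit to the proof of non-periodicity of the Hat by coupled deformations in \cite{hat}.

\section{Analysis}

\subsection{Tilings, frequencies and local sets}\label{ss:defs}

A \term{tile} is a non-empty compact subset of $\R^d$ that is the closure of its interior. A \term{tiling} is a set $\cT$ of tiles that cover $\R^d$ and pairwise intersect in sets of measure zero. A \term{shape} is a tile up to isometry. A \term{patch} is a finite non-empty set of tiles.

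The tiling has \term{finite local complexity} (FLC) if its tiles have bounded diameter and if, for each $r$, it contains up to translation only finitely many patches of diameter at most $r$. An edge-to-edge tiling by finitely many polygons in finitely many orientations has FLC.

For a patch $P$, let
\[\Lambda_P=\{x\in\R^d: P+x\subset\cT\}.\]

\begin{definition}
An FLC tiling is \term{homogeneous} if for each patch $P$ there is a number $f(P)$ such that for every cube $Q$, in any position,
\[\frac{\#(\Lambda_P\cap rQ)}{\vol(rQ)}\longrightarrow f(P)\qquad(r\to\infty).\]
It has \term{uniform frequencies} if this holds with $rQ$ replaced by $y+rQ$, uniformly in $y\in\R^d$.
\end{definition}

FLC tilings given by primitive substitutions have uniform frequencies. Homogeneity is weaker. By the pointwise ergodic theorem, it holds almost surely for every ergodic translation-invariant measure on an FLC tiling space. Up to and including Section~\ref{ss:spectre}, $\cT$ is a homogeneous FLC tiling.

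A \term{local set} is a finite union of sets $\Lambda_P$. Translates, finite unions and finite intersections of local sets are local. By inclusion-exclusion, every local set has a density, computed in any family of cubes $rQ$.

The set $\Lambda_0$ of centroids of the tiles is local and relatively dense. By FLC, a bounded set contains finitely many points of $\Lambda_0-\Lambda_0$. Every local set is contained in finitely many translates of $\Lambda_0$. Conversely, suppose that $\Lambda$ is contained in finitely many translates of $\Lambda_0$, and that membership of $x$ in $\Lambda$ depends only on the tiles of $\cT-x$ that meet a fixed open ball. Then $\Lambda$ is local, because there are finitely many such patches and each of them covers the ball.

A tiling $\cT'$ is \term{locally derived} from $\cT$ if it consists of translates of finitely many tiles $t_i$, and each set $\{x:t_i+x\in\cT'\}$ is local for $\cT$. An example is $\cT$ itself. The rule producing $\cT'$ is not required to commute with any rotation.

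\begin{lemma}\label{lem:tri}
There is a triangulation of $\R^d$ with vertex set $\Lambda_0$ that is locally derived from $\cT$.
\end{lemma}
\begin{proof}
Take the Delaunay cells of $\Lambda_0$. They form a face-to-face complex of convex polytopes, inscribed in spheres of bounded radius. Triangulate the faces in order of increasing dimension, each by coning from its lexicographically least vertex. The rule commutes with translations, and whether a simplex is used depends only on the points of $\Lambda_0$ in its closed circumscribed ball.
\end{proof}

\subsection{Slopes}

A map $a:\R^d\to\C$ is \term{additive} if $a(x+y)=a(x)+a(y)$. It need not be continuous. Seen from the tiling, however, it is almost linear.

\begin{proposition}\label{prop:slope}
For each additive map $a$ there is a unique $\R$-linear map $\widehat a:\R^d\to\C$, its \term{slope}, such that for every local set $\Lambda$,
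\[a(x)=\widehat a(x)+o(|x|)\qquad(x\in\Lambda,\ |x|\to\infty).\]
The slope depends on $\cT$ only through the frequencies $f(P)$. If the frequencies are uniform, the estimate also holds for $x\in\Lambda-\Lambda$.
\end{proposition}
\begin{proof}
Let $F$ be equal to $a$ on $\Lambda_0$ and affine on each simplex of Lemma~\ref{lem:tri}. Since $a$ is additive, $DF$ is the same on two simplices that are translates of each other. So $DF$ takes finitely many values and $F$ is Lipschitz. The difference $a-F$ is bounded on any finite union of translates of $\Lambda_0$, hence on any local set.

By homogeneity, the mean of $DF$ on $rQ$ converges to a limit $\widehat a$ that does not depend on $Q$. This limit is a sum over translation classes of simplices, each term being the product of the density of the class, the volume of the simplex and the value of $DF$ on it. These densities are determined by the patch frequencies.

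The maps $x\mapsto F(rx)/r$ have a common Lipschitz constant, and their values at $0$ tend to $0$. Any locally uniform limit of them has a derivative whose mean on every cube is $\widehat a$, so this limit is $\widehat a$. By the Arzelà--Ascoli theorem, $F(x)=\widehat a(x)+o(|x|)$. Uniqueness holds because $\Lambda_0$ is relatively dense.

If the frequencies are uniform, the same argument applies to $x\mapsto(F(y_j+r_jx)-F(y_j))/r_j$, for any $y_j\in\R^d$ and $r_j\to\infty$. So $F(y+x)-F(y)=\widehat a(x)+o(|x|)$ uniformly in $y$, which gives the last claim.
\end{proof}

We will use the \term{weak continuity of the Jacobian} \cite[Section~8.2.4]{Evans}. It says that if maps $F_j:\R^d\to\R^d$ have a common Lipschitz constant and converge locally uniformly to $F_\infty$, then $\int_Q\det DF_j\to\int_Q\det DF_\infty$ for every cube $Q$. Expanding the determinant by multilinearity, we get the same statement for maps to $\C^d$.

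Given additive maps $a_1,\dots,a_d$ and a simplex $s$ with positively ordered vertices $x_0,\dots,x_d$, let
\[[a_1,\dots,a_d](s)=\frac1{d!}\det\big(a_i(x_j-x_0)\big)_{1\le i,j\le d}.\]

\begin{lemma}\label{lem:jac}
For any triangulation locally derived from $\cT$,
\[\frac1{\vol(rQ)}\sum_{s\subset rQ}[a_1,\dots,a_d](s)\longrightarrow\det(\widehat a_1,\dots,\widehat a_d).\]
\end{lemma}
\begin{proof}
Let $F:\R^d\to\C^d$ be equal to $(a_1,\dots,a_d)$ on the vertices and affine on the simplices. It is Lipschitz, and $[a_1,\dots,a_d](s)=\int_s\det DF$. So the sum is $\int_{rQ}\det DF+O(r^{d-1})$. The vertices form a local set, so by Proposition~\ref{prop:slope} the maps $F(rx)/r$ converge locally uniformly to $(\widehat a_1,\dots,\widehat a_d)$. We conclude by weak continuity.
\end{proof}

Here is a special case. Suppose that $d=2$ and that $\cT$ is an edge-to-edge tiling by simple polygons.\footnote{Flat vertices are allowed, as for the Spectre seen as a 14-gon. They are then part of the definition of the polygon, and isometries carry them along.} For a polygon $t$ with vertices $z_j$ in counterclockwise order, let
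\[[a,b](t)=\frac12\sum_j\big(a(z_j)b(z_{j+1})-a(z_{j+1})b(z_j)\big).\]
Cut each polygon into triangles along diagonals, in the same way for all its translates. Then $[a,b](t)$ is the sum of the $[a,b](s)$ over these triangles, and Lemma~\ref{lem:jac} gives
\begin{equation}\label{eq:mixed}
\sum_t f(\{t\})\,[a,b](t)=\det(\widehat a,\widehat b),
\end{equation}
where $t$ runs over the tiles up to translation.

\subsection{The conjugation formula}

Let $\Aut(\C)$ be the group of all field automorphisms of $\C$. We recall that its fixed field is $\Q$, and that every automorphism of a number field contained in $\C$ extends to $\C$.

We apply $\sigma\in\Aut(\C)$ to vectors and matrices entry by entry. The map $\sigma:\R^d\to\C^d$ has additive coordinates. So there is a complex $d\times d$ matrix $M_\sigma$ such that, on every local set,
\begin{equation}\label{eq:M}
\sigma(x)=M_\sigma x+o(|x|).
\end{equation}

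\begin{proposition}\label{prop:conj}
Let $\cT'$ be locally derived from $\cT$. Let $t_1,\dots,t_l$ be its tiles up to translation, $v_i$ their volumes and $f_i$ their densities. Then for every $\sigma\in\Aut(\C)$,
\[\det M_\sigma=\sum_{i=1}^l f_i\,\sigma(v_i).\]
\end{proposition}

Note that $\sigma$ acts on the volumes and not on the densities.

\begin{proof}
Take the triangulation of Lemma~\ref{lem:tri}, and let $a_1,\dots,a_d$ be the coordinates of $\sigma$. The volume of a positively ordered simplex is a polynomial with rational coefficients in the coordinates of its vertices, so $[a_1,\dots,a_d](s)=\sigma(\vol s)$. By Lemma~\ref{lem:jac},
\begin{equation}\label{eq:simplices}
\det M_\sigma=\lim_{r\to\infty}\frac1{\vol(rQ)}\sum_{s\subset rQ}\sigma(\vol s).
\end{equation}

For a simplex $s$ and a tile $t\in\cT'$, let $w(s,t)=\sigma(\vol(s\cap t))$. Up to translation there are only finitely many pairs $(s,t)$ that meet. So $w$ takes finitely many values, and in particular it is bounded. Each simplex meets a bounded number of tiles, and conversely. Since $\sigma$ respects finite sums,
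\[\sigma(\vol s)=\sum_t w(s,t),\qquad\sigma(\vol t)=\sum_s w(s,t).\]
The sums $\sum_{s\subset rQ}\sigma(\vol s)$ and $\sum_{t\subset rQ}\sigma(\vol t)$ therefore consist of the same terms $w(s,t)$, except for pairs within bounded distance of the boundary of $rQ$. They differ by $O(r^{d-1})$. The second sum, divided by $\vol(rQ)$, tends to $\sum_i f_i\sigma(v_i)$. With \eqref{eq:simplices} this proves the formula.
\end{proof}

\subsection{Symmetries}\label{ss:sym}

Think of a local set $\Lambda$ as the positions of atoms, for instance one at each centroid or one at each vertex. Let $\eta(z)$ be the density of $\Lambda\cap(\Lambda-z)$. The \term{diffraction} of $\Lambda$ is the Fourier transform of the measure $\sum_z\eta(z)\delta_z$, see \cite[Chapter~9]{BG}. An orthogonal map $g$ preserves it if and only if $\eta\circ g=\eta$.

There are several notions of symmetry for a non-periodic tiling, and any one of them will do.

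\begin{definition}\label{def:sym}
A map $g\in\mathrm{GL}_d(\R)$ is a \term{long-range symmetry} of $\cT$ if at least one of the following holds.
\begin{itemize}
\item[(a)] \emph{Patch frequencies.} The map $g$ is orthogonal, and $f(gP)=f(P)$ for every patch $P$.
\item[(b)] \emph{Diffraction.} The frequencies are uniform, $g$ is orthogonal, and $g$ preserves the diffraction of some local set of positive density.
\item[(c)] \emph{Local inflation.} For some relatively dense local set $\Lambda$, the set $g\Lambda$ is local too.
\item[(d)] \emph{Orientations of single tiles.} The tiling is a plane edge-to-edge tiling by polygons, $g$ is a rotation, and $f(\{gt\})=f(\{t\})$ for every tile $t$.
\end{itemize}
\end{definition}

The linear part of an isometry that preserves $\cT$ satisfies (a). Condition (c) holds when $g\cT$ is locally derived from $\cT$.

\begin{proposition}\label{prop:sym}
Let $g$ be a long-range symmetry and let $\sigma\in\Aut(\C)$. If $\sigma$ changes the characteristic polynomial of $g$, then $\det M_\sigma=0$.
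\end{proposition}
\begin{proof}
In cases (a), (b) and (c) we prove that
\begin{equation}\label{eq:inter}
\sigma(g)M_\sigma=M_\sigma g .
\end{equation}
If $M_\sigma$ is invertible, this makes $\sigma(g)$ and $g$ similar, and then they have the same characteristic polynomial. We use throughout the identity $\sigma(gx)=\sigma(g)\sigma(x)$.

(a) The tiling $g\cT$ is homogeneous. By \eqref{eq:M}, the matrix associated with it is $\sigma(g)M_\sigma g^{-1}$. It has the same patch frequencies as $\cT$, hence the same slopes.

(b) Let $\Lambda$ be the local set and let $S=\{z:\eta(z)>0\}$. Then $S\subset\Lambda-\Lambda$ and $gS=S$. The last part of Proposition~\ref{prop:slope}, applied to $z$ and $gz$, gives
\[(\sigma(g)M_\sigma-M_\sigma g)z=o(|z|)\qquad(z\in S).\]
It remains to see that $S$ is relatively dense. As $\Lambda$ has uniform positive density, there is $R$ such that it meets every ball of radius $R$. Let $B$ be such a ball. For each $x\in\Lambda$ there is $z\in B$ with $x+z\in\Lambda$, and $z$ belongs to the finite set $B\cap(\Lambda-\Lambda)$. So $\sum_{z\in B}\eta(z)$ is at least the density of $\Lambda$, and $S$ meets $B$.

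(c) Applying \eqref{eq:M} to $x\in\Lambda$ and to $gx\in g\Lambda$ gives $(\sigma(g)M_\sigma-M_\sigma g)x=o(|x|)$ on the relatively dense set $\Lambda$.

(d) Identify the plane with $\C$ and write $g(z)=\omega z$. The hypothesis on $\sigma$ says that $\sigma(\omega)\ne\omega^{\pm1}$. Let $a(z)=\sigma(z)$, $b_+(z)=z$ and $b_-(z)=\bar z$. Then
\[[a,b_\pm](gt)=\sigma(\omega)\,\omega^{\pm1}\,[a,b_\pm](t).\]
The rotation permutes the translation classes of tiles of non-zero frequency, and preserves their frequencies. So for $b=b_\pm$ the left side of \eqref{eq:mixed} is unchanged when multiplied by a number different from $1$, and it vanishes. Thus $\det(\widehat a,b_+)=\det(\widehat a,b_-)=0$, which forces $\widehat a=0$. Since $a(x+iy)=\sigma(x)+\sigma(i)\sigma(y)$, this is a linear relation between the two rows of $M_\sigma$.
\end{proof}

\subsection{Counting shapes}

For one shape we could stop here, because the sum in Proposition~\ref{prop:conj} cannot vanish when all volumes are equal. To count shapes in general we need a standard fact of Galois theory.

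\begin{lemma}\label{lem:artin}
Let $x_i,y_i\in\C$ be finitely many numbers such that $\sum_i x_i\,\sigma(y_i)=0$ for all $\sigma\in\Aut(\C)$. Then $\sum_i x_i\otimes y_i=0$ in $\C\otimes_\Q\C$.
\end{lemma}
\begin{proof}
We may assume that the $y_i$ are linearly independent over $\Q$. Let $X$ be the complex vector space of all $(x_i)$ that satisfy the relations. It is stable under each $\tau\in\Aut(\C)$: apply $\tau$ to the relation given by $\tau^{-1}\sigma$. The reduced echelon basis of $X$ is unique, so it is fixed by every $\tau$, and its vectors are rational. The relation given by $\sigma=\mathrm{id}$ shows that $X$ has no non-zero rational vector. Hence $X=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cT$ be a homogeneous FLC tiling of $\R^d$. Let $K$ be the field generated by the coefficients of the characteristic polynomials of all its long-range symmetries. Let $\cT'$ be $\cT$, or any tiling locally derived from $\cT$.

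Then the $\Q$-vector space spanned by the volumes of the tiles of $\cT'$ contains a non-zero $K$-vector space. In particular $K$ is a number field, and $\cT'$ has at least $[K:\Q]$ tiles whose volumes are linearly independent over $\Q$. So it has at least $[K:\Q]$ shapes.
\end{theorem}
\begin{proof}
Use the notation of Proposition~\ref{prop:conj}. By Proposition~\ref{prop:sym}, each $\sigma$ either fixes $K$ pointwise or satisfies $\sum_i f_i\sigma(v_i)=0$. So for every $k\in K$ and every $\sigma$,
\[\sum_i f_i\,\sigma(kv_i)-\sum_i kf_i\,\sigma(v_i)=(\sigma(k)-k)\sum_i f_i\,\sigma(v_i)=0.\]
Lemma~\ref{lem:artin} turns this into
\begin{equation}\label{eq:tensor}
\sum_i f_i\otimes kv_i=\sum_i kf_i\otimes v_i .
\end{equation}

Let $W$ be the set of numbers $\sum_i\lambda(f_i)v_i$, where $\lambda$ runs over the $\Q$-linear maps $\C\to\Q$. It is a subspace of the span of the volumes. It is non-zero, because $\sum_i f_iv_i=1$ and so $\sum_i f_i\otimes v_i\ne0$. Applying $\lambda\otimes\mathrm{id}$ to \eqref{eq:tensor} gives
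\[k\sum_i\lambda(f_i)v_i=\sum_i\lambda(kf_i)v_i .\]
The right side is in $W$, since $x\mapsto\lambda(kx)$ is $\Q$-linear. So $W$ is a $K$-vector space.
\end{proof}

\begin{corollary}\label{cor:mono}
Suppose that $\cT$, or a tiling locally derived from it, has only one shape, or more generally has tiles whose volumes are in rational ratios. Then every long-range symmetry of $\cT$ has a rational characteristic polynomial. In particular:
\begin{enumerate}
\item a long-range symmetry of finite order preserves a lattice;
\item in dimensions $2$ and $3$, a rotation of finite order that is a long-range symmetry has order $1,2,3,4$ or $6$, so icosahedral symmetry is excluded;
\item if $x\mapsto\lambda x$ is a local inflation with $\lambda\in\R$, then $\lambda$ is rational.
\end{enumerate}
\end{corollary}
\begin{proof}
The theorem gives $K=\Q$. If $g$ has finite order, its characteristic polynomial is then a product of cyclotomic polynomials. As $g$ is diagonalizable over $\C$, it is conjugate over $\R$ to the direct sum of their companion matrices, so it preserves a lattice. For the other two claims, look at the trace. The number $2\cos(2\pi j/n)$, with $j$ prime to $n$, is rational only for $n=1,2,3,4,6$.
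\end{proof}

The patch frequencies of a Penrose tiling are invariant under a rotation of order $10$. So no tiling by pieces of equal area can be locally derived from it, even by a rule that breaks this symmetry.

\begin{corollary}\label{cor:plane}
For $n\ge3$, let $m(n)$ be the least number of shapes in a homogeneous FLC plane tiling that has a rotation of order $n$ as a long-range symmetry. Then
\[m(n)\ge\varphi(n)/2 .\]
Equality holds when $n$ is an odd prime, twice an odd prime, a power of $2$, or $12$. The orders that can be obtained with at most two shapes are exactly $1,2,3,4,5,6,8,10,12$.
\end{corollary}
\begin{proof}
The field $K$ contains $2\cos(2\pi/n)$, whose degree is $\varphi(n)/2$.

For each $N\ge2$, Kari and Rissanen \cite{KR} construct an edge-to-edge substitution tiling with $2N$-fold rotational symmetry, made of $\lfloor N/2\rfloor$ rhombs. The substitution is primitive, so the frequencies are uniform. If $N$ is an odd prime, then $\lfloor N/2\rfloor=\varphi(N)/2=\varphi(2N)/2$. If $N$ is a power of $2$, then $N/2=\varphi(2N)/2$. For $n=12$, take the twelve-fold square-triangle substitution tiling \cite[Chapter~6]{BG}. Finally, the listed orders are the solutions of $\varphi(n)\le4$.
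\end{proof}

\subsection{Back to the Spectre}\label{ss:spectre}

By case (d) of Definition~\ref{def:sym}, the twelve orientations of the Spectre cannot be equally frequent. Formula \eqref{eq:mixed} also gives the size of the imbalance. The value below is known \cite{chiral}, and only the way of reaching it is new. We do not recover the finer fact that odd tiles are isolated.

\begin{proposition}\label{prop:spectre}
In a homogeneous edge-to-edge tiling by unreflected Spectres, the less frequent parity class has proportion at most $1/(5+\sqrt{15})$. Equality holds if the frequencies of single tiles are invariant under the rotation by $1/3$ of a turn.
\end{proposition}
\begin{proof}
Let $\xi=e^{2\pi i/12}$. In counterclockwise order, the edges of a reference Spectre are the vectors $\xi^j$ with
\[j=0,\,10,\,1,\,3,\,0,\,2,\,5,\,7,\,4,\,6,\,6,\,8,\,11,\,9.\]
We have $\Z[\xi]=\Z[\xi^2]\oplus\xi\Z[\xi^2]$. Let $A$ and $B$ be the two projections, extended to additive maps on $\C$, and let $a=\alpha A+\beta B$ with $\alpha,\beta\in\C$.

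The edges with $j$ even form a closed polygon of area $2\sqrt3$, and those with $j$ odd form one of area $\sqrt3$. Along the boundary of the tile, $\oint A\,d\bar B=3\xi^{-3}-3\sqrt3=-6\xi$. So the image of the tile under $a$ has signed area
\[H(\alpha,\beta)=2\sqrt3\,|\alpha|^2+\sqrt3\,|\beta|^2+6\operatorname{Im}(\alpha\bar\beta\xi).\]
The same holds for every tile of the same parity. For the other parity the area is $H(\beta,\alpha)$.

Let $p$ and $q$ be the densities of the two classes. Write $\widehat a(z)=uz+u'\bar z$, where $u$ and $u'$ are linear forms in $(\alpha,\beta)$. Formula \eqref{eq:mixed}, applied to the real and imaginary parts of $a$, reads
\[pH(\alpha,\beta)+qH(\beta,\alpha)=|u|^2-|u'|^2 .\]
The Hermitian form on the right has non-positive determinant. The determinant of the form on the left is
\[3(2p+q)(p+2q)-9\,|p\xi-q\bar\xi|^2=-3(p^2-8pq+q^2).\]
So if $p\ge q$, then $p\ge(4+\sqrt{15})\,q$.

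The rotation by $1/3$ of a turn multiplies $[a,\mathrm{id}](t)$ by $\xi^8\ne1$. If it preserves the frequencies, \eqref{eq:mixed} gives $\det(\widehat a,\mathrm{id})=0$, that is $u'=0$. The determinant above is then zero.
\end{proof}

\subsection{Centres of symmetry}

The classical crystallographic restriction is a statement about centres of rotation. For one polygon we can prove such a statement, with no assumption on frequencies and with infinitely many orientations allowed.

Call a simple polygon \term{cyclotomic} if $e^{i\theta}$ lies in a cyclotomic field for each of its angles $\theta$. The lengths of the sides are arbitrary. Every polygon whose angles are rational fractions of a turn is cyclotomic, and so is the pinwheel triangle.

Call $x$ an \term{$n$-fold centre of radius $R$} if the set of tiles that meet the open disc $B(x,R)$ is invariant under the rotation by $1/n$ of a turn about $x$. Call a tiling \term{repetitive} if each of its patches has an isometric copy in every large enough disc.

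\begin{theorem}\label{thm:centres}
Let $\cT$ be a plane tiling by isometric copies of one cyclotomic polygon. Assume that, up to isometry, it contains finitely many pairs of tiles in contact, as is the case if it is edge-to-edge. Let $n\notin\{1,2,3,4,6\}$. Then there is $R$ such that there are arbitrarily large discs containing no $n$-fold centre of radius $R$.

In particular, if $\cT$ is repetitive, it has no $n$-fold centre of radius $R$, and no rotation of order $n$ preserves it.
\end{theorem}

The second claim follows at once from the first, whose proof is in the next section. The sector tilings of Section~\ref{ss:examples} show that it fails without repetitivity.

\section{Deferred proofs}

This section proves Theorem~\ref{thm:centres}. We first choose a conjugation that maps the real plane to itself and preserves area on average. On large discs where it is nearly linear, it has degree $1$. An $n$-fold centre would give it a local degree that is incompatible with this.

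We identify the plane with $\C$, put $\omega=e^{2\pi i/n}$, and write $JF=\det DF$.

\subsection{A real conjugate tiling}

\begin{lemma}\label{lem:F}
There are an integer $k\not\equiv0,\pm1\pmod n$, an additive map $a:\C\to\C$ with $a(\omega z)=\omega^ka(z)$, and a Lipschitz map $F:\C\to\C$, such that $F=a$ at the corners of the tiles and
\[\int_t JF=\area(t)\quad\text{for every tile }t.\]
\end{lemma}
\begin{proof}
Rotate the tiling so that some tile $T$ has a horizontal side. Choose a multiple $N$ of $4n$ such that $L=\Q(e^{2\pi i/N})$ contains $e^{i\theta}$ for every angle $\theta$ of $T$. Any two tiles are joined by a chain of tiles in which consecutive ones share a segment. So the unit vectors of all sides of all tiles lie in $L$. Every tile is thus $\gamma(T)$, where $\gamma(z)$ is $uz+z_0$ or $u\bar z+z_0$, with $u\in L$ and $|u|=1$.

Since $\varphi(n)>2$, there is $k$ prime to $N$ with $k\not\equiv\pm1\pmod n$. Let $\tau$ be the automorphism of $L$ that raises $e^{2\pi i/N}$ to the power $k$. It commutes with complex conjugation. Let $L_0=L\cap\R$, so that $L=L_0\oplus iL_0$. Given an additive map $\psi:\R\to\R$ with $\psi(\lambda x)=\tau(\lambda)\psi(x)$ for $\lambda\in L_0$, set
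\[a(x+iy)=\psi(x)+\tau(i)\psi(y).\]
Then $a(uz)=\tau(u)a(z)$ for $u\in L$, and $a(\bar z)=\overline{a(z)}$. This has two consequences. For each $\gamma$ as above, $a\circ\gamma=\gamma'\circ a$, where $\gamma'$ is an isometry with the same orientation as $\gamma$. And $a$ maps any line with direction in $L$ into a line.

We now choose $\psi$. Let $b_1,\dots,b_m$ be a basis over $L_0$ of the span of the coordinates of the corners $x_j+iy_j$ of $T$. The values $\psi(b_1),\dots,\psi(b_m)$ can be any real numbers, and
\[\tfrac12\sum_j\big(\psi(x_j)\psi(y_{j+1})-\psi(x_{j+1})\psi(y_j)\big)\]
is a real quadratic form in these values. Extend $\tau$ to $\sigma\in\Aut(\C)$. At the complex point $(\sigma(b_1),\dots,\sigma(b_m))$ the form equals $\sigma(\area T)\ne0$. So it is not identically zero, and it is non-zero at some real point. For this $\psi$, the closed polygon through the images of the corners of $T$ has non-zero signed area. After scaling $\psi$, and replacing $k$ by $-k$ if needed, this area is $\area(T)$. By the first consequence, the same holds for every tile.

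Triangulate each tile, using as vertices all the corners of tiles that lie on its boundary. Let $F$ be equal to $a$ at the vertices and affine on the triangles. By the hypothesis on contacts, the triangles are images of finitely many triangles under maps $\gamma$. So $F$ is Lipschitz. Finally, $\int_tJF$ is the signed area enclosed by $F(\partial t)$. The extra vertices on a side of $t$ do not change this area, because the whole side is mapped into a line.
\end{proof}

\subsection{Degree and area}

We use the Brouwer degree $\deg(F,U,w)$, for a bounded open set $U$ and a point $w\notin F(\partial U)$. We need the following formula, see \cite{FG}. If $F$ is Lipschitz and $\theta$ is continuous, with support in a closed disc around $w$ that avoids $F(\partial U)$, then
\begin{equation}\label{eq:deg}
\int_U(\theta\circ F)\,JF=\deg(F,U,w)\int_\C\theta .
\end{equation}

The Jacobian of $F$ may be negative in places. The next lemma says that a slowly varying weight does not see this. Let $\ell$ be a Lipschitz constant of $F$, and let $c$ be $\ell$ times the diameter of a tile. Fix $\varepsilon>0$ with $(\ell^2+1)(e^{\varepsilon c}-1)\le1/10$. Put
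\[E(U,w)=\int_U e^{-\varepsilon|F-w|},\qquad I_h=\int_\C\max\big(e^{-\varepsilon|y|}-e^{-\varepsilon h},0\big)\,dy .\]
As $h\to\infty$, $I_h$ increases to $I=2\pi/\varepsilon^2$.

\begin{lemma}\label{lem:E}
If $h>0$ and $|F-w|\ge h+c$ on $\partial U$, then
\[\big|I_h\deg(F,U,w)-E(U,w)\big|\le\tfrac1{10}E(U,w)+e^{-\varepsilon h}\area(U).\]
\end{lemma}
\begin{proof}
Let $\chi=\max(e^{-\varepsilon|F-w|}-e^{-\varepsilon h},0)$. By \eqref{eq:deg}, $\int_U\chi\,JF=I_h\deg(F,U,w)$. The function $\chi$ vanishes on every tile that meets $\partial U$.

On a tile $t\subset U$, the function $JF-1$ has integral zero and is bounded by $\ell^2+1$. The oscillation of $\chi$ on $t$ is at most $(e^{\varepsilon c}-1)\min_te^{-\varepsilon|F-w|}$. Hence
\[\Big|\int_t\chi\,(JF-1)\Big|\le\frac1{10}\int_te^{-\varepsilon|F-w|}.\]
Sum over these tiles, and use $0\le E(U,w)-\int_U\chi\le e^{-\varepsilon h}\area(U)$.
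\end{proof}

\begin{lemma}\label{lem:discs}
There are discs $U_j=B(z_j,r_j)$, with $r_j\to\infty$, and a constant $C$, such that for all $x\in B(z_j,r_j/2)$:
\begin{enumerate}
\item $E(U_j,w)\le1.2\,I$ whenever $|w-F(x)|\le\sqrt{r_j}$;
\item $\area\{z\in U_j:|F(z)-F(x)|\le s\}\le Cs^2$ whenever $1\le s\le\sqrt{r_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along some sequence $r\to\infty$, the maps $F(rz)/r$ converge locally uniformly to a Lipschitz map $F_\infty$. By Lemma~\ref{lem:F}, the mean of their Jacobians on any square tends to $1$. By weak continuity, $JF_\infty=1$ almost everywhere. By Rademacher's theorem, $F_\infty$ is differentiable at some point, with a derivative $D$ of determinant $1$.

Take smaller and smaller discs around this point, and for each of them a large enough $r$ in the sequence. After scaling by $r$ we get discs $U_j=B(z_j,r_j)$ with $r_j\to\infty$. On the closure of $U_j$, the map $F$ differs by $o(r_j)$ from an affine map with linear part $D$.

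Let $j$ be large and let $x,w$ be as in the first claim. Then $|F-w|\ge\kappa r_j$ on $\partial U_j$, where $\kappa>0$ depends only on $D$. The straight homotopy to the affine map gives $\deg(F,U_j,w)=1$. Lemma~\ref{lem:E} with $h=\kappa r_j-c$ yields $0.9\,E(U_j,w)\le I+o(1)$. After discarding finitely many $j$, this gives the first claim.

It follows that $\area\{z\in U_j:|F(z)-w|\le1\}\le1.2\,Ie^\varepsilon$ for the same $w$. For the second claim, cover the disc of radius $s$ around $F(x)$ by $O(s^2)$ unit discs centred in it.
\end{proof}

\subsection{The degree at a centre}

\begin{lemma}\label{lem:equiv}
Let $\rho$ be the rotation by $1/n$ of a turn about $x$, and let $V$ be a bounded $\rho$-invariant open set containing $x$. Let $G:\overline V\to\C$ be continuous, with $w\notin G(\partial V)$ and
\[G(\rho z)-w=\omega^k(G(z)-w).\]
Then $\deg(G,V,w)\equiv k\pmod n$.
\end{lemma}
\begin{proof}
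We may assume $0<k<n$. The following changes preserve the equivariance and the degree. First, with a radial cut-off, make $G$ equal to $w+(z-x)^k$ near $x$. Away from $x$ the rotation generates a free action, so $G-w$ is a section of a plane bundle over the quotient. Perturb this section, outside a neighbourhood of $x$, to make it smooth and transverse to the zero section. Now $x$ contributes $k$ to the degree, and the other preimages of $w$ come in orbits of $n$ points of equal sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centres}]
Choose $h\ge1$ so large that, with $s=h+7c+\ell$,
\[I_h\ge0.9\,I\qquad\text{and}\qquad e^{-\varepsilon h}Cs^2\le0.1\,I .\]
Let $R=Cs^2+1$. Take $j$ so large that $\sqrt{r_j}\ge s$ and $r_j/2\ge R+1$. We show that $B(z_j,r_j/2)$ contains no $n$-fold centre of radius $R$.

Suppose that $x$ is one. Let $\rho$ be the corresponding rotation, and let $w=a(x)$. If $p$ is a corner of a tile meeting $B(x,R)$, then so is $\rho^mp$, and $F(\rho^mp)-w=\omega^{km}(F(p)-w)$. Define
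\[G(z)=w+\frac1n\sum_{m=0}^{n-1}\omega^{-km}\big(F(\rho^mz)-w\big).\]
Then $G(\rho z)-w=\omega^k(G(z)-w)$, and so $G(x)=w$. Comparing $z$ with a corner of its tile gives $|G-F|\le2c$ on $B(x,R)$. In particular $|F(x)-w|\le2c$.

Let $V$ be the connected component of $x$ in
\[\{z\in B(x,R):|G(z)-w|<h+3c\}.\]
It is $\rho$-invariant. Its $1$-neighbourhood lies in $U_j$, and $|F-F(x)|\le s$ on this neighbourhood. By Lemma~\ref{lem:discs}, the neighbourhood has area at most $Cs^2$. Since $V$ is connected, both its area and its diameter are at most $Cs^2$. So $\overline V\subset B(x,R)$, and $|G-w|=h+3c$ on $\partial V$.

It follows that $|F-w|\ge h+c$ on $\partial V$, and that the straight homotopy from $F$ to $G$ avoids $w$ on $\partial V$. By Lemma~\ref{lem:equiv},
\[\deg(F,V,w)\equiv k\pmod n .\]
On the other hand $0\le E(V,w)\le E(U_j,w)\le1.2\,I$, so Lemma~\ref{lem:E} gives
\[-0.1\,I\le I_h\deg(F,V,w)\le1.42\,I .\]
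As $I_h\ge0.9\,I$, the degree is $0$ or $1$. This contradicts the choice of $k$.
\end{proof}

\section{What remains open}

Corollary~\ref{cor:plane} does not determine $m(n)$ for every $n$. The rhombus tilings give $m(n)\le\lfloor n/2\rfloor$, which is within a factor $O(\log\log n)$ of the lower bound. The first case not covered is $n=9$, where the answer is $3$ or $4$.

\begin{question*}
Is $m(n)=\varphi(n)/2$ for every $n\ge3$?
\end{question*}

The pinwheel tiling shows that FLC cannot be dropped. There is however an intermediate situation, where tiles take finitely many orientations but slide along arbitrarily long fault lines. The numbers $w(s,t)$ in the proof of Proposition~\ref{prop:conj} may then be unbounded, and our argument does not apply.

\begin{question*}
Does the crystallographic restriction hold for tilings by one polygon in finitely many orientations, with uniform statistics but without finite local complexity?
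\end{question*}

\end{document}
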